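\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{afv}{Theorem (Armstrong--Forrest--Vogtmann)}

\def\Z{\mathbb Z}
\def\s{\sigma}
\def\la{\lambda}

\begin{document}

\title[Two relations for $Aut(F_n)$]{Two relations for $Aut(F_n)$ over the signed permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Forrest and Vogtmann obtained $Aut(F_n)$ from the signed permutation group $W_n$ by adjoining one generator $\eta$ and eight families of relations. We show that, on the same generators, two relations suffice for $n\geq 6$ and for $n=3$. For every $n\geq 3$, the relation $\eta^2=1$ and two others suffice. Both counts are best possible. Along the way we express $Aut(F_n)$ as the quotient of a Coxeter group by a single relator.
\end{abstract}
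\maketitle

\section{Introduction}

Finite presentations of the automorphism group $Aut(F_n)$ of a free group go back to Nielsen \cite{nielsen}. Later ones are due to B.~H.~Neumann \cite{neumann} (see also \cite{newman}), to McCool \cite{mccool} and, for the subgroup $SAut(F_n)$, to Gersten \cite{gersten}. Armstrong, Forrest and Vogtmann \cite{afv} found a particularly compact one. They start from the finite group $W_n$ of signed permutations of a basis, and add a single involution $\eta$ and eight families of relations.

Subsequent economies have come mainly from the permutation group. Guralnick, Kantor, Kassabov and Lubotzky \cite{gkkl} gave presentations of the symmetric groups with boundedly many relations (see also \cite{huxford}), and together with \cite{afv} these yield bounded presentations of $Aut(F_n)$. Heald \cite{heald} used short presentations of symmetric groups to present $SAut(F_n)$ with total length $O(\log n)$.

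Here we take $W_n$ as given, as in \cite{afv}, and ask how many further relations are really needed. For $n\geq 6$ the answer is exactly two. Our two relations contain thirteen occurrences of $\eta$ in all, and depend on $n$ only through one signed cycle.

Let $a_1,\ldots,a_n$ be a basis of $F_n$. We write $\tau_i\in W_n$ for the inversion of $a_i$ and $\s_{ij}\in W_n$ for the transposition of $a_i$ and $a_j$. For $k\leq n$ we regard $W_k$ as the subgroup of $W_n$ acting on the first $k$ basis elements. Automorphisms are composed as functions, and $x^g=g^{-1}xg$. The extra generator is
$$
\eta\colon\begin{cases}a_1\mapsto a_2^{-1}a_1\\ a_2\mapsto a_2^{-1}\\ a_k\mapsto a_k & k>2.\end{cases}
$$
Let $\gamma\in W_n$ fix $a_1$ and $a_2$ and send $a_3\mapsto a_4\mapsto\cdots\mapsto a_n\mapsto a_3^{-1}$. The following are abbreviations for words in $\eta$ and $W_4$:
\begin{gather*}
\rho=\s_{12}\eta,\qquad \phi=\eta\s_{13}\tau_2\eta,\qquad
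\xi=\tau_2\s_{12}\s_{24}\,\eta\,\s_{24}\s_{12}\tau_2,\\
P=\s_{12}\phi\s_{12}(\s_{23}\phi)^2,\qquad
R=\s_{23}\phi\s_{23}\s_{12}\cdot\xi\phi\s_{12}\phi\xi .
\end{gather*}
The notation $\langle W_n,\eta\mid\ldots\rangle$ means the free product of $W_n$ with an infinite cyclic group $\langle\eta\rangle$, modulo the relations listed.

\begin{theorem}\label{two}
For $n\geq 6$,
$$
Aut(F_n)=\big\langle W_n,\eta\ \big|\ \rho^{\s_{12}}=\rho\,\rho^{\s_{56}},\quad
\rho^{\gamma}=\rho\,R^{\s_{15}\s_{26}}\big\rangle .
$$
In rank three,
$$
Aut(F_3)=\big\langle W_3,\eta\ \big|\ \rho^{\s_{12}}=\rho\,\rho^{\tau_3},\quad P=1\big\rangle .
$$
\end{theorem}

In these presentations $\eta^2=1$ is a consequence of the relations. If it is to be one of the relations, as it is in \cite{afv}, then we can treat every rank $n\geq 3$.

\begin{theorem}\label{involution}
For every $n\geq 3$, the group $Aut(F_n)$ has a presentation
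$\langle W_n,\eta\mid \eta^2=r_1=r_2=1\rangle$. For $n=3$ and $n\geq 6$ one can use the relations of Theorem~\ref{two}. In the other two ranks,
\begin{align*}
Aut(F_4)&=\big\langle W_4,\eta\ \big|\ \eta^2=1,\quad \rho\,\rho^{\s_{34}}\rho^{\tau_4}=1,\quad R=1\big\rangle,\\
Aut(F_5)&=\big\langle W_5,\eta\ \big|\ \eta^2=1,\quad \rho\,\rho^{\s_{45}}\rho^{\tau_3}=1,\quad \rho^{\delta}=\rho\,P^{\pi}\big\rangle,
\end{align*}
where $\pi=\s_{14}\s_{25}$ and $\delta=(\eta\s_{13})^{\pi}$.
\end{theorem}

Neither count can be lowered, even with a different choice of generators.

\begin{proposition}\label{lower}
Let $n\geq 3$. A presentation of $Aut(F_n)$ obtained by adjoining $k$ generators to $W_n$ has at least $k+1$ additional relators which are not squares.
\end{proposition}

One question is left open. For $n=4,5$, if $\eta^2$ need not be among the relators, the least number of relations is two or three, and we have not determined which.

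Both theorems rest on a third. Let $C_n$ be the Coxeter group obtained by adding a generator $\eta$ to the Coxeter generators $\s_{12},\ldots,\s_{n-1,n},\tau_n$ of $W_n$. In the diagram, $\eta$ is joined to $\s_{12}$ by an edge labeled $3$, to $\s_{23}$ by an edge labeled $\infty$, and to nothing else.

\begin{theorem}\label{coxeter}
For $n\geq 4$, the group $Aut(F_n)$ is the quotient of $C_n$ by the single relation $R=1$. The group $Aut(F_3)$ is the quotient of $C_3$ by the single relation $P=1$.
\end{theorem}

\section{The theorem of Armstrong, Forrest and Vogtmann}

Our proofs start from Theorem 1 and Corollary 1 of \cite{afv}. These were obtained by applying Brown's method \cite{brown} to the degree $2$ complex of Hatcher and Vogtmann \cite{hv}. In our notation they read as follows.

\begin{afv}
For $n\geq 4$, the group $Aut(F_n)$ is obtained from $W_n$ by adjoining $\eta$ and the relations
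\begin{enumerate}
\item $\eta^2=1$
\item $(\s_{12}\eta)^3=1$
\item $(\eta\tau_i)^2=1$ for $i>2$
\item $(\eta\s_{ij})^2=1$ for $i,j>2$
\item $((\eta\tau_1)^2\tau_2)^2=1$
\item $(\phi\s_{12})^4=1$
\item $P=1$
\item $(\s_{14}\s_{23}\eta)^4=1$.
\end{enumerate}
The same holds for $n=3$ with {\rm(4)} and {\rm(8)} omitted.
\end{afv}

The numbers (1)--(8) will always refer to this list. Let $W'\leq W_n$ be the group of signed permutations of $a_3,\ldots,a_n$. Given (1), relations (3) and (4) say that $\eta$ commutes with $W'$. Since $W'$ is generated by $\s_{34},\ldots,\s_{n-1,n}$ and $\tau_n$, the group defined by (1)--(4) is $C_n$.

We will see that (5) and (6) are redundant, and that (7) and (8) together are equivalent to $R=1$. After that it remains to compress (1)--(4) and this one relation into two.

\section{Computations}

\subsection{Nielsen automorphisms in $C_n$}

We allow indices in $\{\pm1,\ldots,\pm n\}$, writing $\bar\imath=-i$, $a_{\bar\imath}=a_i^{-1}$ and $\tau_{\bar\imath}=\tau_i$. Indices called $i,j,k,l$ in the same formula have distinct absolute values. The group $W_n$ acts transitively on such tuples of any given length.

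In $C_n$, choose $g\in W_n$ with $g(a_1)=a_i$ and $g(a_2)=a_j$, and set
$$
\eta_{ij}=g\eta g^{-1},\qquad \la_{ij}=\eta_{ij}\tau_j .
$$
The choice of $g$ does not matter, because $\eta$ commutes with $W'$. The image of $\la_{ij}$ in $Aut(F_n)$ is the Nielsen automorphism $a_i\mapsto a_j^{-1}a_i$. Conjugation by $W_n$ permutes these elements as it permutes their indices. In particular, an element of $W_n$ fixing $a_i$ and $a_j$ commutes with $\eta_{ij}$ and $\la_{ij}$. By (1), conjugation by $\tau_j$ inverts $\la_{ij}$. Note that $\eta=\eta_{12}$ and $\xi=\eta_{\bar24}$.

Relation (8) says that $\eta_{12}$ commutes with $\eta_{43}$. By transitivity, it is equivalent to the commutation of any one pair $\eta_{ij},\eta_{kl}$, and it implies the commutation of all such pairs.

To shorten the formulas, put
$$
s=\s_{12},\qquad t=\s_{23},\qquad r=\s_{13},\qquad w=r\tau_2,\qquad \theta=\phi^t s .
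$$
Then $\phi=\eta w\eta$ is an involution, $P=\phi^s\phi^t\phi$ and $R=\theta\cdot\xi\phi s\phi\xi$. Since $\phi=\eta_{12}\eta_{3\bar2}w$ and $\eta_{3\bar2}=\tau_2\la_{32}$, we have in $C_n$
\begin{equation}\label{phi}\tag{a}
\phi=\la_{12}\la_{32}\tau_2\,r,\qquad \theta=\la_{13}\la_{23}\tau_3 .
\end{equation}
By (1) and (2), $\eta s\eta=s\eta s=\eta_{21}$. Also $w\eta_{21}w=\eta_{\bar23}$, and $\eta=\la_{12}\tau_2=\tau_2\la_{12}^{-1}$. Hence
\begin{equation}\label{phisphi}\tag{b}
\phi s\phi=\eta\,\eta_{\bar23}\,\eta=\la_{12}\,\eta_{23}\,\la_{12}^{-1}
=\la_{12}\la_{23}\la_{12}^{-1}\tau_3 .
\end{equation}

\subsection{Rank three relations}

The identities in the next lemma are among the Steinberg-type relations used by Gersten \cite{gersten}. The point is that they all follow from (7).

\begin{lemma}\label{rankthree}
Let $n\geq 3$. In the quotient of $C_n$ by {\rm(7)}, relations {\rm(5)} and {\rm(6)} hold, $\theta=\phi s\phi$, and
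\begin{enumerate}
\item[(i)] $\la_{ik}$ commutes with $\la_{jk}$;
\item[(ii)] $\la_{ij}$ commutes with $\la_{\bar\imath k}$;
\item[(iii)] $\la_{ij}\la_{jk}\la_{ij}^{-1}=\la_{ik}\la_{jk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of (i)--(iii) needs to be checked for only one triple of indices.

The involutions $\phi^s,\phi^t,\phi$ have product $1$, so they commute and each is the product of the other two. The commutation of $\phi$ and $\phi^s$ is (6). The equation $\phi^t=\phi\phi^s$ gives $\theta=\phi s\phi$, which is (iii) by \eqref{phi} and \eqref{phisphi}.

The involution $\phi^s=(\phi t)^2$ is inverted by $t$, so it commutes with $t$. Therefore $\phi$ commutes with $sts=r$. By \eqref{phi} this says $\la_{12}\la_{32}=\la_{32}\la_{12}$, which is (i).

By (6), $s$ commutes with $\phi s\phi=\eta\eta_{\bar23}\eta$. Conjugating by $\eta$, we see that $\eta_{21}$ commutes with $\eta_{\bar23}$. So the groups $\langle\eta_{21},\tau_1\rangle$ and $\langle\eta_{\bar23},\tau_3\rangle$ commute elementwise, which gives (ii).

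Finally, $(\eta\tau_1)^2\tau_2=\la_{12}\tau_2\la_{\bar12}$, and the square of this element is $\la_{12}\la_{\bar12}^{-1}\la_{12}^{-1}\la_{\bar12}$. Thus (5) says that $\la_{\bar12}$ commutes with $\la_{12}$. By (iii) we have $\la_{12}=\la_{13}\la_{32}\la_{13}^{-1}\la_{32}^{-1}$, and $\la_{\bar12}$ commutes with $\la_{13}$ by (ii) and with $\la_{32}$ by (i).
\end{proof}

This proves Theorem~\ref{coxeter} for $n=3$.

\subsection{The relator $R$}

The relation $R=1$ is the equation $\theta=\phi s\phi$ with one side conjugated by $\xi$. We show that the original equation can still be recovered, and that what is left over is (8).

\begin{lemma}\label{rankfour}
Let $n\geq 4$. In any quotient of $C_n$, the relation $R=1$ holds if and only if {\rm(7)} and {\rm(8)} both hold.
\end{lemma}

\begin{proof}
Suppose first that (7) holds. By Lemma~\ref{rankthree}, $\theta=\phi s\phi$, so $\theta^2=1$ and $R=(\theta\xi)^2$. Thus $R=1$ if and only if $\xi$ commutes with $\theta=\la_{13}\la_{23}\tau_3$. Now $\xi=\la_{\bar24}\tau_4$ commutes with $\tau_3$, and with $\la_{23}$ by (ii). So $R=1$ if and only if $\xi=\eta_{\bar24}$ commutes with $\la_{13}\tau_3=\eta_{13}$, that is, if and only if (8) holds.

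It remains to deduce (7) from $R=1$. This relation says
$$
\theta=(\xi\phi)\,s\,(\xi\phi)^{-1},
$$
so $\theta^2=1$. Since $\theta=\phi^ts$, it follows that $s$ commutes with $\phi^t$ and with $\theta$. Conjugating by $t$, we find that $r=s^t$ commutes with $\phi$. As $r$ fixes $a_2$ and $a_4$, it also commutes with $\xi$. Hence
$$
\theta r=(\xi\phi)\,sr\,(\xi\phi)^{-1},
$$
and so $(\theta r)^3=1$. We now know that $s,r,\theta$ satisfy the Coxeter relations of the symmetric group $\Sigma_4$. There is therefore a homomorphism from $\Sigma_4$ with
$$
(1\,2)\mapsto s,\qquad (1\,3)\mapsto r,\qquad (3\,4)\mapsto\theta .
$$
It sends $(2\,3)$ to $srs=t$ and $(1\,3)(2\,4)$ to $t\theta st=\phi$. So $\phi^s,\phi^t,\phi$ are the images of the three double transpositions, and their product $P$ is trivial.
\end{proof}

Theorem~\ref{coxeter} for $n\geq4$ follows from Lemmas~\ref{rankthree} and \ref{rankfour} and the theorem of Armstrong, Forrest and Vogtmann.

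\subsection{Combining relations}

The next three lemmas hold in any group. Each makes one relation do the work of several by playing elements of coprime orders against each other. This general device is well known; see for instance \cite[Section 3.1]{gkkl}.

\begin{lemma}\label{seed}
Let $u$ and $v$ be commuting involutions. If $y^u=y\,y^v$, then $y^3=1$, $y^u=y^{-1}$ and $y^v=y$.
\end{lemma}

\begin{proof}
Conjugating the relation by $u$ gives
$$
y=y^u(y^u)^v=(y\,y^v)(y^v y),
$$
so $(y^v)^2=y^{-1}$. Conjugating this by $v$ gives $y^v=y^{-2}$. Hence $y^{-4}=y^{-1}$, so $y^3=1$, $y^v=y$ and $y^u=y^2=y^{-1}$.
\end{proof}

\begin{lemma}\label{absorb}
Suppose that $y^3=1$ and $y^x=y^{-1}$, and that $h$ and $p$ commute with $x$. If $y^h=yp$, then $p=1$ and $h$ commutes with $y$.
\end{lemma}

\begin{proof}
Since $h$ commutes with $x$, the element $y^h=yp$ is inverted by $x$. Thus $y^{-1}p=(yp)^x=p^{-1}y^{-1}$, that is, $p^y=p^{-1}$. As $y^3=1$, this forces $p=p^{-1}$, and so $p$ commutes with $y$. Now $1=(y^h)^3=y^3p^3=p$.
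\end{proof}

\begin{lemma}\label{dihedral}
Suppose that $y^x=y^{-1}$. Let $u$ and $v$ be distinct involutions which commute with $x$ and generate a finite group $D$ of order prime to $3$. If $y\,y^uy^v=1$, then $y^3=1$ and $y$ commutes with $D$.
\end{lemma}

\begin{proof}
For $g\in D$ we have $y^gy^{ug}y^{vg}=1$. Conjugation by $x$ inverts each factor, so also $y^{vg}y^{ug}y^{g}=1$. These two equations show that the three factors commute.

Joining each $g\in D$ to $ug$ and $vg$ arranges $D$ in a cycle of length $|D|$. Let $y_m$, for $m\in\Z/|D|$, be the elements $y^g$ in this cyclic order. Then $y_{m-1}y_my_{m+1}=1$ for all $m$, so $y_{m+3}=y_m$. Since $3$ is prime to $|D|$, all the $y_m$ equal $y$, and $y^3=1$.
\end{proof}

\subsection{Two relations}

We prove Theorem~\ref{two}. Its relations hold in $Aut(F_n)$, because there $\rho$ has order $3$, is inverted by $\s_{12}$ and commutes with $W'$, while $P$ and $R$ are trivial. Let $G$ be the group which they define. By Theorem~\ref{coxeter} it is enough to verify in $G$ the relations (1)--(4), together with $R=1$ if $n\geq6$ and $P=1$ if $n=3$.

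Let $n\geq 6$. Lemma~\ref{seed}, applied to the first relation, shows that $\rho^3=1$, that $\s_{12}$ inverts $\rho$, and that $\s_{56}$ commutes with $\rho$. Since $\eta=\s_{12}\rho$, relations (1) and (2) hold, and $\eta$ commutes with $\s_{56}$.

As $R$ is a word in $\eta$ and $W_4$, it also commutes with $\s_{56}$. Therefore $p=R^{\s_{15}\s_{26}}$ commutes with $\s_{12}$, as does $\gamma$. Lemma~\ref{absorb}, applied to the second relation with $x=\s_{12}$, shows that $R=1$ and that $\gamma$ commutes with $\rho$, and hence with $\eta$.

The conjugates of $\s_{56}$ by powers of $\gamma$ include $\s_{34},\ldots,\s_{n-1,n}$, and $\gamma$ is the product of $\tau_3$ with a permutation of $a_3,\ldots,a_n$. So $\s_{56}$ and $\gamma$ generate $W'$, and (3) and (4) follow.

For $n=3$, Lemma~\ref{seed} gives (1), (2) and (3) directly, and $P=1$ is the second relation. This proves Theorem~\ref{two}.

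\subsection{Ranks four and five}

Only these two cases of Theorem~\ref{involution} remain. The stated relations hold in $Aut(F_n)$ for the same reasons as before. For $n=5$ we also use that the automorphism $\delta$ fixes $a_1,a_2$ and preserves $\langle a_3,a_4,a_5\rangle$, so that it commutes with $\rho$. Again let $G$ be the group defined by the relations. Since $\eta^2=1$, the element $\s_{12}$ inverts $\rho$ in $G$.

If $n=4$, then $\s_{34}$ and $\tau_4$ generate the group $W'$ of order $8$. Lemma~\ref{dihedral} gives (2)--(4), and Theorem~\ref{coxeter} finishes the proof.

For $n=5$ we need a suitable generating set for $Aut(F_3)$.

\begin{lemma}\label{generate}
The group $Aut(F_3)$ is generated by $\s_{12}$, $\tau_3$ and $\kappa=\eta\s_{13}$.
\end{lemma}

\begin{proof}
Let $K$ be the subgroup they generate. It contains $\tau_3^{\kappa}=\tau_1$ and $\tau_1^{\s_{12}}=\tau_2$. It therefore contains
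$$
\mu=\tau_2\kappa=\la_{12}^{-1}\s_{13}\qquad\text{and}\qquad
\nu=(\kappa\tau_2)^2=\la_{12}\la_{32}.
$$
By (i) and (iii) of Lemma~\ref{rankthree},
$$
\mu\,\nu^{\s_{12}}\mu^{-1}=\mu\,\la_{21}\la_{31}\,\mu^{-1}
=\la_{12}^{-1}\la_{23}\la_{13}\la_{12}=\la_{23}.
$$
So $K$ contains $\la_{23}$ and its conjugate $\la_{13}$ under $\s_{12}$. By (iii) again, $\la_{13}^{-1}\nu\la_{13}=\la_{32}$. Hence $K$ contains $\la_{12}=\nu\la_{32}^{-1}$, and then $\s_{13}=\la_{12}\mu$ and $\eta=\la_{12}\tau_2$. Thus $K$ contains $W_3$ and $\eta$.
\end{proof}

Now let $n=5$. By Lemma~\ref{dihedral}, relation (2) holds in $G$ and $\eta$ commutes with $\s_{45}$ and $\tau_3$. The subgroup $A=\langle W_3,\eta\rangle$ of $G$ then commutes with $\s_{45}$, so $A^\pi$ commutes with $\s_{12}$. Both $\delta$ and $P^\pi$ lie in $A^\pi$. By Lemma~\ref{absorb}, $P=1$ and $\delta$ commutes with $\rho$, and hence with $\eta$.

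The rank three case of Theorem~\ref{coxeter} now shows that $A$ is a quotient of $Aut(F_3)$. By Lemma~\ref{generate}, $A^\pi$ is generated by
$$
\s_{12}^\pi=\s_{45},\qquad \tau_3^\pi=\tau_3,\qquad \kappa^\pi=\delta ,
$$
all of which commute with $\eta$. Since $A^\pi$ contains $W_3^\pi=W'$, relations (3) and (4) hold. Since it contains $\eta^\pi=\eta_{45}$, so does (8). Lemma~\ref{rankthree} supplies (5) and (6), and Theorem~\ref{involution} is proved.

\subsection{The lower bound}

Let $n\geq 3$. A homomorphism $Aut(F_n)\to\Z/2$ takes one value on all the $\s_{ij}$ and one value on all the $\tau_i$. These two values agree by (7), and by (2) they equal the value on $\eta$. So $\mathrm{Hom}(Aut(F_n),\Z/2)$ has dimension at most one.

On $W_n$ the two values can be chosen independently, so the space $\mathrm{Hom}(W_n*F_k,\Z/2)$ has dimension $k+2$. Each relator imposes at most one linear condition on this space, and a relator which is a square imposes none. At least $k+1$ relators which are not squares are therefore required, as Proposition~\ref{lower} asserts. With $k=1$, this shows that the numbers of relations in Theorems~\ref{two} and \ref{involution} are the smallest possible for presentations of those forms.

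\end{document}
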